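\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Malgrange's theorem for canonical foliation singularities]
{A short proof of Malgrange's theorem for isolated canonical foliation singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spicer and Svaldi that an isolated canonical singularity of a co-rank one foliation on an isolated $\bQ$-factorial threefold singularity has a holomorphic first integral.
The proof uses neither the foliated minimal model program nor formal first integrals. It works in every dimension $n\geq 3$, as soon as the canonical divisor of the ambient space is $\bQ$-Cartier.
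\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a simpler proof of the singular Malgrange theorem of Spicer and Svaldi, \cite[Theorem~0.1 = Theorem~5.1]{SS22}. That theorem opens their paper and underlies their classification of terminal foliation singularities on threefolds.

\subsection*{The result}

Malgrange \cite{Mal76} showed that a germ of an integrable $1$-form on $\bC^n$ whose zero set has codimension at least $3$ has a holomorphic first integral. We prove the following version for singular ambient spaces.

\begin{thm}[= Theorem~\ref{t_main}]
\label{t_intro}
Let $P\in X$ be a germ of a normal isolated singularity of dimension $n\geq 3$ such that $K_X$ is $\bQ$-Cartier. Let $\FF$ be a co-rank one foliation on $X$ which is canonical, and smooth away from $P$.

Then $\FF$ has a holomorphic first integral.
\end{thm}

If $X$ is analytically $\bQ$-factorial then $K_X$ is $\bQ$-Cartier, so the case $n=3$ contains the whole of \cite[Theorem~5.1]{SS22}.

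The proof in \cite{SS22} has two parts. The first shows that $X$ is klt. It uses an F-dlt modification, hence the resolution of foliation singularities and the foliated minimal model program \cite{CS21}, together with non-dicriticality, foliated adjunction and the Camacho--Sad formula. The second part produces a formal first integral from a formal Godbillon--Vey form, and then makes it converge. It uses the theory of differential forms on klt spaces \cite{GKKP11,Keb13}, the finiteness of local fundamental groups \cite{TX17}, semistable reduction, and the factorization and convergence theorems of Mattei and Moussu \cite{MM80}.

The second part draws on the work of Cerveau and Lins Neto \cite{CLN08}. Cascini and Spicer have recently adapted the argument of \cite{CLN08} to germs which are assumed to have rational singularities, \cite[Theorem~4.7]{CS26}. In particular, we claim no novelty for the statement of our intermediate Proposition~\ref{p_rational}, only for its proof.

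None of the results just listed is used below, and neither is Malgrange's theorem. From foliation theory we need only the Frobenius theorem at a smooth point. Besides Hironaka's resolution and standard complex geometry, we quote the textbook properties of klt singularities (Theorem~\ref{t_klt}) and the extension theorem of van Straten and Steenbrink for $1$-forms (Theorem~\ref{t_ext}). The latter takes the place of \cite{GKKP11}.

\subsection*{The ideas of the proof}

There are two simplifications, one for each part.

First, $1$-forms extend to a resolution of \emph{any} isolated singularity of dimension at least $3$. So this can be used before $X$ is known to be klt. The discrepancies of $X$ and $\FF$ differ by the order of a form defining $\FF$, and it follows in a few lines that $X$ is klt, \S\ref{s_klt}.

Second, we construct a \emph{convergent} Godbillon--Vey form $\Omega=dt+\sum t^k\omega_k$. On a Stein open subset of $X\setminus P$ such a form comes from the flow of a vector field transverse to $\FF$. Gluing these forms is a non-linear Cousin problem, in which no derivative of the unknowns occurs. We solve it with Laurent series and one majorant, \S\S\ref{s_cousin}--\ref{s_gv}. On a resolution, $\Omega$ defines a smooth foliation. Its local first integrals, normalized to equal $t$ over $P$, are unique and therefore glue, \S\ref{s_proof}.

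Several of the ingredients are borrowed. The strategy of integrating a convergent Godbillon--Vey form is Malgrange's, who obtained convergence on $\bC^n$ from estimates on privileged neighborhoods. Passing to a resolution follows \cite{CLN08,SS22}. For the link between Godbillon--Vey forms and transverse vector fields see \cite{CLLPT07}, and for a similar comparison of discrepancies, in the case of closed rational forms, see \cite{LPT18}. The splitting of cocycles by Laurent series goes back to Cartan \cite{Car38}, and the majorant argument is modelled on those of Kodaira--Spencer \cite{KS59} and Ueda \cite{Ued82}.

\section{Preliminaries}

\subsection*{Notations and conventions}

Throughout, $P\in X$ is a germ of a normal complex analytic space of dimension $n\geq 3$ such that $U:=X\setminus P$ is smooth. We shrink representatives freely. A \emph{resolution} is a proper bimeromorphic map $\pi\colon Y\to X$ from a manifold which is an isomorphism over $U$. It is a \emph{log resolution} if it is projective and $\pi^{-1}(P)$ is a simple normal crossings divisor. As $X$ is normal, $\pi_*\OO_Y=\OO_X$.

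\subsection{Foliations and their singularities}

A co-rank one {\bf foliation} is a saturated subsheaf $\FF\subset T_X$ of rank $n-1$ closed under the Lie bracket. Its canonical divisor is defined by $\OO_X(-K_\FF)\cong\det\FF$, and its conormal sheaf is $N^*_\FF=(T_X/\FF)^*$. In additive notation,
\begin{equation}
\label{e_can}
K_X=K_\FF+N^*_\FF .
\end{equation}
We say that $\FF$ is {\bf smooth} on $U$ if it is a subbundle there. It is then locally the kernel of a nowhere vanishing $1$-form $\omega$ which is {\bf integrable}, i.e., $\omega\wedge d\omega=0$. A {\bf holomorphic first integral} is a non-constant holomorphic function $f$ with $df\wedge\omega=0$. By the Frobenius theorem, a smooth foliation on a manifold locally has a first integral $h$ which is a submersion, and every other local first integral is of the form $\psi\circ h$ with $\psi$ holomorphic.

Suppose that $K_\FF$ is $\bQ$-Cartier. For a birational model $\mu\colon W\to X$ write $K_{\mu^{-1}\FF}=\mu^*K_\FF+\sum a(E,\FF)E$, where $E$ runs over the exceptional prime divisors. We say that $\FF$ is {\bf canonical} if $a(E,\FF)\geq0$ for all $\mu$ and $E$. We will use this inequality on a single log resolution of $X$.

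\subsection{Klt singularities}

Recall that $X$ is {\bf klt} if $K_X$ is $\bQ$-Cartier and the usual discrepancies satisfy $a(E,X)>-1$ on one log resolution. It is {\bf rational} if $R^i\pi_*\OO_Y=0$ for all $i>0$ and every resolution $\pi\colon Y\to X$.

\begin{thm}
\label{t_klt}
Let $P\in X$ be as above.
\begin{enumerate}
\item If $X$ is klt and $X'\to X$ is a finite cover by a normal germ, \'etale over $U$, then $X'$ is klt.
\item If $X$ is klt, then it is rational.
\item If $X$ is rational, then it is Cohen--Macaulay.
\end{enumerate}
\end{thm}

These are \cite[Proposition~5.20, Theorem~5.22, Theorem~5.10]{KM98}. The proof of (1) is a local ramification computation, valid for analytic germs. Items (2) and (3) apply to our germs because isolated singularities are algebraic, \cite[Theorem~3.8]{Art69}.

\subsection{1-forms on a resolution}

The following is the case of $1$-forms in \cite[Theorem~1.3]{vSS85}, which treats forms of degree at most $n-2$ on an arbitrary isolated singularity.

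\begin{thm}[van Straten--Steenbrink]
\label{t_ext}
Let $P\in X$ be an isolated singularity of dimension at least $3$ and let $\pi\colon Y\to X$ be a resolution. Then every holomorphic $1$-form on $X\setminus P$ extends to a holomorphic $1$-form on $Y$.
\end{thm}

The next lemma is well known, cf.~\cite{Nam01,Keb13}. We include a proof.

\begin{lem}
\label{l_restrict}
Suppose that $X$ is rational. Let $\pi\colon Y\to X$ be a log resolution and let $\beta$ be a holomorphic $1$-form on $Y$. Then $\beta$ restricts to the zero form on each component $E_i$ of $E=\pi^{-1}(P)$.
\end{lem}

\begin{proof}
The exponential sequence on $Y$ gives an exact sequence of sheaves
\[
\OO_X\xrightarrow{\exp}\OO_X^*\to R^1\pi_*\bZ\to R^1\pi_*\OO_Y=0 .
\]
The first map is surjective, so $H^1(E,\bZ)=(R^1\pi_*\bZ)_P=0$. Hence $H^1(E,\bC)=0$.

Each $\beta|_{E_i}$ is closed, because $E_i$ is a projective manifold. Near a point $y\in E$, take the primitive of $\beta|_{E_i}$ vanishing at $y$ on each component through $y$. These primitives agree on the intersections $E_i\cap E_j$, where they have the same differential. So $\beta$ has local primitives on $E$, unique up to a constant. Since $H^1(E,\bC)=0$, it has a global one. This function is holomorphic on the compact manifold $E_i$, hence constant on it, and so $\beta|_{E_i}=0$.
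\end{proof}

\subsection{Convergent series}

Let $M$ be a complex manifold. A series $\sum a_kt^k$ with $a_k\in\OO(M)$ is {\bf convergent on $M$} if it defines a holomorphic function on some neighborhood of $M\times 0$ in $M\times\bC$. Equivalently, for each compact $L\subset M$ there is a constant $C$ with $\sup_L|a_k|\leq C^{k+1}$ for all $k$. For a series of $1$-forms we impose the same condition on the coefficients in local coordinates. Series are composed in the variable $t$, that is, $(g\circ u)(x,t)=g(x,u(x,t))$.

We need the following classical consequence of the maximum principle.

\begin{lem}
\label{l_max}
Let $Z\subset M$ be a nowhere dense analytic subset and let $a_k\in\OO(M)$. If $\sum a_kt^k$ is convergent on $M\setminus Z$, then it is convergent on $M$.
\end{lem}

\begin{proof}
Given $x\in Z$, choose coordinates $(w,w')$ centred at $x$, with $w\in\bC$, such that $x$ is isolated in $Z\cap\{w'=0\}$. For suitable small $r,r'>0$ the compact set $\{|w|=r,\ |w'|\leq r'\}$ misses $Z$, so $|a_k|\leq C^{k+1}$ on it. By the maximum principle the same bound holds on $\{|w|\leq r,\ |w'|\leq r'\}$.
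\end{proof}

\section{Existence of first integrals}

This section is devoted to the main result.

\begin{thm}
\label{t_main}
Let $P\in X$ be a germ of a normal isolated singularity of dimension $n\geq 3$ such that $K_X$ is $\bQ$-Cartier. Let $\FF$ be a co-rank one foliation on $X$ which is canonical, and smooth away from $P$.

Then $\FF$ has a holomorphic first integral.
\end{thm}

\subsection{The singularities of $X$}
\label{s_klt}

Let $X$ and $\FF$ be as in Theorem~\ref{t_main}. By \eqref{e_can}, $N^*_\FF$ is $\bQ$-Cartier. Let $m$ be its index at $P$ and let $\sigma$ generate its $m$-th reflexive power. Let
\[
q\colon (P'\in X')\to(P\in X)
\]
be the associated index one cover, \cite[Definition~5.19]{KM98}. It is a cyclic cover by a normal germ, \'etale over $U$. On $X'\setminus P'$ there is a nowhere vanishing integrable $1$-form $\omega$ which defines $q^{-1}\FF$ and satisfies $\omega^{\otimes m}=q^*\sigma$.

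\begin{lem}
\label{l_klt}
The germs $X$ and $X'$ are klt.
\end{lem}

\begin{proof}
Let $\mu\colon W\to X$ be a log resolution, let $\GG=\mu^{-1}\FF$, and let $E$ be an exceptional prime divisor. Near a general point of $E$ choose coordinates $(x,y_2,\dots,y_n)$ with $E=\{x=0\}$. As $\GG$ is saturated, it is smooth in codimension one. So $N^*_\GG$ is generated near this point by a nowhere vanishing form
\[
\eta=c_1\,dx+\sum_{j\geq2}c_j\,dy_j .
\]
After multiplying $\eta$ by a unit we have $\sigma=x^b\eta^{\otimes m}$ with $b\in\bZ$. Comparing \eqref{e_can} on $X$ and on $W$ gives
\begin{equation}
\label{e_discr}
a(E,X)=a(E,\FF)+\frac bm .
\end{equation}

Let $W'$ be the normalization of the main component of $W\times_XX'$. The finite map $\rho\colon W'\to W$ is \'etale over $U$. Hence, over a general point of $E$, the space $W'$ is smooth and $\rho$ has the form $(w,y)\mapsto(w^r,y)$ for some $r\geq1$. A resolution of the singularities of $W'$ is a resolution of $X'$, so $\omega$ is holomorphic on the smooth locus of $W'$ by Theorem~\ref{t_ext}.

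One of the $c_j$ is a unit and $\rho^*dx=rw^{r-1}dw$, so $\rho^*\eta$ vanishes to order at most $r-1$ along $\{w=0\}$. From $\omega^{\otimes m}=w^{rb}(\rho^*\eta)^{\otimes m}$ we get
\[
0\leq\operatorname{ord}_{\{w=0\}}\omega\leq\frac{rb}{m}+r-1 .
\]
Thus $b/m>-1$. As $a(E,\FF)\geq0$, equation \eqref{e_discr} gives $a(E,X)>-1$. So $X$ is klt, and then so is $X'$ by Theorem~\ref{t_klt}(1).
\end{proof}

The hypothesis that $\FF$ is canonical will not be used again.

\subsection{A non-linear Cousin problem}
\label{s_cousin}

In this subsection and the next, $X$ is Cohen--Macaulay. Choose a system of parameters $z=(z_1,\dots,z_n)$ at $P$. Then $\OO_{X,P}$ is a finite free $\bC\{z\}$-module, say with basis $e_1,\dots,e_d$. We may therefore assume that $z\colon X\to D$ is a finite map onto a polydisc centred at $0$, that $z^{-1}(0)=\{P\}$, and that $e_1,\dots,e_d$ is a basis of $z_*\OO_X$. Set
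\[
U_i=\{z_i\neq0\}\subset X,\qquad U_{ij}=U_i\cap U_j,\qquad U^\circ=\bigcap_{i=1}^nU_i,\qquad D^\circ=D\cap(\bC^*)^n .
\]
The $U_i$ cover $U$. They are Stein, being finite over Stein open subsets of $D$.

Every $a\in\OO(U^\circ)$ has a unique Laurent expansion
\[
a=\sum_{\alpha\in\bZ^n}\sum_{\nu=1}^d a^\alpha_\nu\,z^\alpha e_\nu,\qquad a^\alpha=(a^\alpha_1,\dots,a^\alpha_d)\in\bC^d .
\]
For $I\subset\{1,\dots,n\}$, the function $a$ extends holomorphically to $\bigcap_{i\in I}U_i$ if and only if
\begin{equation}
\label{e_support}
a^\alpha=0\quad\text{whenever $\alpha_l<0$ for some $l\notin I$.}
\end{equation}

For a non-empty compact set $L\subset D^\circ$ put
\[
|a|_L=\sum_{\alpha,\nu}|a^\alpha_\nu|\,\max_L|z^\alpha|,\qquad
\|a\|_L=\Big(\max_{\nu,\nu'}|e_\nu e_{\nu'}|_L\Big)\,|a|_L .
\]
Multiplying expansions term by term shows that $\|ab\|_L\leq\|a\|_L\|b\|_L$. By Cauchy's inequalities these norms are finite and define the usual Fr\'echet topology of $\OO(D^\circ)^d$. By the open mapping theorem, the continuous bijection $\OO(D^\circ)^d\to\OO(U^\circ)$ given by the basis $(e_\nu)$ is a homeomorphism. Hence a series $\sum a_kt^k$ is convergent on $U^\circ$ if and only if for each $L$ there is a constant $C$ with $\|a_k\|_L\leq C^{k+1}$ for all $k$.

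We first solve the linear Cousin problem with a bound.

\begin{lem}
\label{l_linear}
Let $c_{ij}\in\OO(U_{ij})$, $1\leq i,j\leq n$, satisfy $c_{ij}+c_{jl}=c_{il}$. Then there are $b_i\in\OO(U_i)$ such that $b_i-b_j=c_{ij}$ and
\[
\|b_i\|_L\leq n\max_j\|c_{ij}\|_L\qquad\text{for every }L .
\]
\end{lem}

\begin{proof}
We define the Laurent coefficients of $b_i$. If all entries of $\alpha$ are negative, then $c_{ij}^\alpha=0$ for all $i,j$ by \eqref{e_support}, because $n\geq3$. In this case set $b_i^\alpha=0$. Otherwise let $s$ be the first index with $\alpha_s\geq0$, and set $b_i^\alpha=c_{is}^\alpha$.

The series $b_i$ is a sum of subseries of $c_{i1},\dots,c_{in}$, so it converges on $U^\circ$ and satisfies the bound. The cocycle relation gives $b_i^\alpha-b_j^\alpha=c_{ij}^\alpha$. Finally, if $b_i^\alpha=c_{is}^\alpha$ and $\alpha_l<0$ for some $l\neq i$, then $l\notin\{i,s\}$ and so $b_i^\alpha=0$. By \eqref{e_support}, $b_i\in\OO(U_i)$.
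\end{proof}

\begin{lem}
\label{l_cousin}
Let $g_{ij}=t+\sum_{p\geq2}g_{ij,p}t^p$ be convergent series on $U_{ij}$ such that $g_{ij}\circ g_{jl}=g_{il}$. Then there are convergent series $u_i=t+\sum_{k\geq2}u_{i,k}t^k$ on $U_i$ such that $g_{ij}\circ u_j=u_i$.
\end{lem}

\begin{proof}
{\bf Step 1.} \emph{Construction of the coefficients.}
Let $k\geq2$. Suppose that we have found polynomials $\bar u_i=t+\sum_{2\leq p<k}u_{i,p}t^p$ with $g_{ij}\circ\bar u_j\equiv\bar u_i \pmod{t^k}$; for $k=2$ this holds with $\bar u_i=t$. Then
\[
g_{ij}\circ\bar u_j\equiv\bar u_i+c_{ij}t^k\pmod{t^{k+1}},
\]
where $c_{ij}\in\OO(U_{ij})$ is given by
\begin{equation}
\label{e_c}
c_{ij}=\text{the coefficient of $t^k$ in }\sum_{p\geq2}g_{ij,p}\,\bar u_j^{\,p}.
\end{equation}
Modulo $t^{k+1}$ we have
\[
\bar u_i+c_{il}t^k\equiv g_{ij}\circ g_{jl}\circ\bar u_l\equiv g_{ij}\circ(\bar u_j+c_{jl}t^k)\equiv\bar u_i+(c_{ij}+c_{jl})t^k ,
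\]
so $c_{ij}+c_{jl}=c_{il}$. Let $u_{i,k}$ be the functions $b_i$ of Lemma~\ref{l_linear}. The polynomials $\bar u_i+u_{i,k}t^k$ solve our equations modulo $t^{k+1}$. By induction we obtain a solution $(u_i)$ with coefficients $u_{i,k}\in\OO(U_i)$.

{\bf Step 2.} \emph{Convergence.}
Fix $L\subset D^\circ$, and choose $R>0$ with $\|g_{ij,p}\|_L\leq R^p$ for all $i,j$ and all $p\geq2$. By the implicit function theorem, the equation
\[
A=t+n\sum_{p\geq2}R^pA^p
\]
has a holomorphic solution $A(t)=t+\sum_{k\geq2}A_kt^k$ near $t=0$. Comparing coefficients shows that $A_k\geq0$.

We claim that $\|u_{i,k}\|_L\leq A_k$ for all $i$ and all $k\geq2$. Assume this in degrees less than $k$. By \eqref{e_c} and submultiplicativity, $\|c_{ij}\|_L$ is at most the coefficient of $t^k$ in $\sum_{p\geq2}R^pA^p$, which is $A_k/n$. The bound in Lemma~\ref{l_linear} now gives $\|u_{i,k}\|_L\leq A_k$.

The series $u_i$ do not depend on $L$, which was arbitrary. So $u_i$ is convergent on $U^\circ$, and hence on $U_i$ by Lemma~\ref{l_max}.
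\end{proof}

\subsection{Convergent Godbillon--Vey forms}
\label{s_gv}

\begin{prop}
\label{p_gv}
Suppose that $X$ is Cohen--Macaulay, and let $\omega$ be a nowhere vanishing integrable $1$-form on $U$. Then, after shrinking $X$, there is an integrable holomorphic $1$-form
\[
\Omega=dt+\sum_{k\geq0}t^k\omega_k,\qquad \omega_k\in H^0(U,\Omega^1_U),\qquad\omega_0=\omega,
\]
on a neighborhood of $U\times0$ in $U\times\bC$.
\end{prop}

\begin{proof}
We use the cover $(U_i)$ of \S\ref{s_cousin}. Since $U_i$ is Stein and $\omega\colon T_{U_i}\to\OO_{U_i}$ is surjective, there is a vector field $v_i$ on $U_i$ with $\omega(v_i)=1$. Let $\phi_i(x,t)$ be its flow, which is defined near $U_i\times0$.

Near a given point of $U$, choose a submersion $h$ with $dh=\lambda\omega$, where $\lambda$ is a unit. For each $U_i$ containing the point, put $H_i(x,t)=h(\phi_i(x,t))$. Then
\begin{equation}
\label{e_H}
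H_i(x,0)=h(x),\qquad \partial_tH_i(x,0)=\lambda(x).
\end{equation}
By the implicit function theorem there is a unique germ $g_{ij}(x,t)$ with $g_{ij}(x,0)=0$ and
\[
H_i\circ g_{ij}=H_j .
\]
By \eqref{e_H}, $g_{ij}=t+O(t^2)$. Another choice of $h$ replaces all the $H_i$ by $\psi(H_i)$ for one local biholomorphism $\psi$ of $\bC$, and this leaves $g_{ij}$ unchanged. So the germs $g_{ij}$ patch to a convergent series on $U_{ij}$. By uniqueness, $g_{ij}\circ g_{jl}=g_{il}$.

Let $u_i$ be given by Lemma~\ref{l_cousin}. Then $H_i\circ u_i=H_i\circ g_{ij}\circ u_j=H_j\circ u_j$. Denote this common function by $H$, and put
\[
\Omega=\frac{dH}{\partial_tH}.
\]
This form is unchanged when $H$ is replaced by $\psi(H)$. So it does not depend on $h$, and is defined along all of $U\times0$. It is integrable, being a multiple of a closed form, and its $dt$-coefficient is $1$. Since $u_i=t+O(t^2)$, the function $H$ also satisfies \eqref{e_H}. Hence $\omega_0=dh/\lambda=\omega$.
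\end{proof}

\subsection{Proof of Theorem~\ref{t_main}}
\label{s_proof}

We first integrate $\Omega$ on a resolution.

\begin{prop}
\label{p_rational}
Suppose that $X$ is rational, and let $\omega$ be a nowhere vanishing integrable $1$-form on $U$. Then there are $f,g\in\OO_{X,P}$ with $f(P)=0$, $g(P)=1$ and $df=g\omega$.
\end{prop}

\begin{proof}
By Theorem~\ref{t_klt}(3), $X$ is Cohen--Macaulay. Let $\Omega=dt+\sum t^k\omega_k$ be the form of Proposition~\ref{p_gv}. Let $\pi\colon Y\to X$ be a log resolution, and let $E_i$ be the components of $E=\pi^{-1}(P)$. By Theorem~\ref{t_ext} each $\omega_k$ extends to $Y$. By Lemma~\ref{l_max}, applied in coordinate charts, $\Omega$ is holomorphic near $Y\times0$. It is still integrable and $\Omega(\partial_t)=1$. So it defines a smooth foliation transverse to the lines $\{y\}\times\bC$.

By the Frobenius theorem, for each $y\in E$ there is a unique germ $F_y$ of a first integral of $\Omega$ at $(y,0)$ such that
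\[
F_y(y,t)=t .
\]
It satisfies $dF_y=(\partial_tF_y)\,\Omega$. By Lemma~\ref{l_restrict}, $\Omega$ restricts to $dt$ on each $E_i\times\bC$. So, for each $E_i$ through $y$, the restriction of $F_y$ to $E_i\times\bC$ depends only on $t$. It follows that $F_y(y',t)=t$ for all $y'\in E$ close to $y$. By uniqueness, the germ of $F_y$ at $(y',0)$ is $F_{y'}$.

The $F_y$ therefore patch to a holomorphic function $F$ on a neighborhood of $E\times0$. As $\pi$ is proper and $\pi_*\OO_Y=\OO_X$, the functions $F|_{t=0}$ and $\partial_tF|_{t=0}$ descend to $f,g\in\OO_{X,P}$, with $f(P)=0$ and $g(P)=1$. Restricting $dF=(\partial_tF)\,\Omega$ to $t=0$ gives $df=g\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Let $q\colon X'\to X$ and $\omega$ be as in \S\ref{s_klt}, and let $G$ be the Galois group of $q$. By Lemma~\ref{l_klt} and Theorem~\ref{t_klt}(2), $X'$ is rational. By Proposition~\ref{p_rational}, $q^{-1}\FF$ has a holomorphic first integral $f'$ with $f'(P')=0$. Put
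\[
f=\prod_{\gamma\in G}\gamma^*f' .
\]
The group $G$ preserves $q^{-1}\FF$, so each factor is a first integral and $df\wedge\omega=0$. The function $f$ vanishes at $P'$ and is non-zero, since $\OO_{X',P'}$ is a domain. Hence it is non-constant. Being $G$-invariant, it lies in $\OO_{X,P}$, and it is a holomorphic first integral of $\FF$.
\end{proof}

\section{A question}

Spicer and Svaldi raise the problem of removing $\bQ$-factoriality from their theorem, and they solve it for terminal foliations on threefolds, \cite[\S5]{SS22}. Theorem~\ref{t_main} retains only the assumption that $K_X$ is $\bQ$-Cartier, which our proof needs in order to form the index one cover of $N^*_\FF$. Their problem would therefore be settled by a positive answer to the following.

\begin{q}
Let $P\in X$ be a normal isolated singularity of dimension at least $3$ carrying a canonical co-rank one foliation which is smooth away from $P$. Is $K_X$ necessarily $\bQ$-Cartier?
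\end{q}

\end{document}
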